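\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\centerline{\Large\bf A type I construction of the}
\vskip .2truecm
\centerline{\Large\bf D-brane alternative to unification}
\vskip .5truecm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .8truecm
\centerline{\bf\small ABSTRACT}
\vskip .4truecm

We construct type I orientifolds in which color and weak interactions live on
different five-branes and the weak angle is still predicted. They have three
families, no chiral exotics, no tachyons, no Ramond-Ramond tadpoles, a massless
hypercharge, conserved baryon number and two large transverse dimensions. At the
orbifold point they give $1/g_Y^2=1/g_2^2+8/(3g_3^2)$, with $g_2/g_3$ free. All
one-loop corrections that depend on the size of the compact space cancel in this
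relation. With Standard Model running it holds at $2.3\times10^3$ TeV. For any
number of abelian branes aligned with the two stacks, no other embedding with
baryon number and without fractional charges reaches beyond 7 TeV. The models
contain vector-like matter, and their moduli are not stabilized.

\newpage

In type I theory the string scale $M_s$ can lie far below the Planck mass,
provided some dimensions transverse to the branes are large \cite{add}. The gauge
couplings then have no room to unify. Antoniadis, Kiritsis and Tomaras \cite{akt}
noticed that the weak angle can be predicted all the same. They placed $U(3)$ and
$U(2)$ on two sets of branes with independent couplings, and a $U(1)$ brane on top
of one set. The hypercharge coupling is then a function of $g_2$ and $g_3$, and
the data fix $M_s$. Their preferred embedding gave $6$--$8$ TeV, and a second one
a few thousand TeV. They assumed that a string model with these properties exists,
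and left its derivation open.

The proposal was later extended to two and three abelian branes, again from the
bottom up \cite{akrt,glr}. The explicit constructions known to us do not realize
it. The closest are the $\Z_3$ models of Refs.~\cite{aiq,aiqu}. They have the
second hypercharge embedding of \cite{akt}, but with all three factors on one set
of branes, so that $g_2=g_3$ and $\sin^2\theta_W=3/14$ at the orbifold point.
Intersecting branes can give exactly the Standard Model fermions \cite{imr}, also
with two large dimensions \cite{cim}. There the abelian branes wrap cycles of
their own, and the low scale models have closed string tachyons. The coupling
relation of Ref.~\cite{bls} requires a high string scale. Both embeddings of
\cite{akt} belong to the classification of Ref.~\cite{adks}, whose Gepner
orientifolds have a fixed geometry of string size.

Here we give an explicit realization. We first show that, under mild assumptions
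and for any number of branes, only one embedding has a scale well above the reach
of the LHC. We then build it in type I theory on $T^6/\Z_3$. The color and weak
five-branes wrap two different elliptic curves, chosen to meet in exactly three
fixed points, and each of these points supplies one quark doublet. There are two
versions. In model N, supersymmetry is broken at the string scale in the visible
sector, as in \cite{akt}, and Yukawa couplings are allowed for all quarks and
leptons. In model S, the visible sector is supersymmetric at tree level, and
D-terms enforce the equality of the $U(1)$ and color couplings. In both we show
that Kaluza-Klein thresholds and the large logarithms of the two-dimensional bulk
drop out of the prediction at one loop.

\section*{The admissible embeddings}

Consider any number of stacks, with $N_i$ branes and coupling $g_i$. Let the
hypercharge be $Y=\sum_ic_iQ_i$, where $Q_i=1$ on the fundamental representation.
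With $\Tr T^aT^b=\delta^{ab}/2$,
\begin{equation}
\frac1{g_Y^2}=\sum_i\frac{2N_ic_i^2}{g_i^2}\,.
\label{gY}
\end{equation}
Color and weak isospin come from one stack each, labelled $3$ and $2$. We assume:
\begin{itemize}
\item[(a)] Every other brane with $c_i\neq0$ has coupling $g_3$ or $g_2$.
\item[(b)] The antiquarks $u^c$ and $d^c$ have only one end on the color stack, so
that $Q_3/3$ is baryon number.
\item[(c)] Some brane carries no Standard Model charge, and no color singlet open
string, massless or massive, has fractional electric charge.
\end{itemize}
Assumptions (a) and (b), and the neutral brane, are features of the model of
\cite{akt}. Integrality of the charges avoids a stable fractionally charged
particle. It excludes, for instance, the embedding of \cite{imr,cim}. Its effect
on the normalization of $Y$ resembles the one found for heterotic strings in
\cite{sch}.

A string from the neutral brane to an abelian brane has electric charge $c_i$, so
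$c_i\in\Z$. A string from it to the weak stack has charges $c_2\pm\frac12$, so
$c_2=k+\frac12$ with $k\in\Z$. The quark doublet requires $c_3\pm c_2=\frac16$,
hence $c_3=l-\frac13$ with $l\in\Z$. Now $4c_2^2=1+4k(k+1)$ and
$6c_3^2=\frac23+2l(3l-2)$. Therefore
\begin{equation}
\frac1{g_Y^2}=\frac{1+2n_2}{g_2^2}+\frac{2/3+2n_3}{g_3^2}\,,
\label{ladder}
\end{equation}
with non-negative integers $n_2,n_3$. By (b), the other ends of $u^c$ and $d^c$
lie on branes whose hypercharges differ by one. At least one of these is non-zero,
so $n_2+n_3\geq1$.

We use $\alpha_Y^{-1}=98.37$, $\alpha_2^{-1}=29.58$ and $\alpha_3=0.118$ at $M_Z$,
and evolve with $d\alpha_i^{-1}/d\ln\mu=-b_i/2\pi$, where
$(b_Y,b_2,b_3)=(\frac{41}6,-\frac{19}6,-7)$. Eq.~(\ref{ladder}) then holds at
\begin{equation}
\ln\frac{M_s}{M_Z}=2\pi\,
\frac{63.14-16.95\,n_3-59.16\,n_2}{44/3+14\,n_3+19\,n_2/3}\,.
\end{equation}
The numerator is positive in only four of the allowed cases:
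\begin{equation}
\begin{array}{c|cccc}
(n_3,n_2)&(0,1)&(3,0)&(2,0)&(1,0)\\ \hline
M_s\ ({\rm TeV})&0.30&0.36&6.8&2.3\times10^3
\end{array}
\label{scales}
\end{equation}
Three of these scales are familiar from \cite{akt,akrt,glr}. The point is that the
list is complete, however many branes are added. The first two are excluded. The
third, favored in \cite{akt}, is below the limit of 7.9 TeV on string resonances
\cite{cms} and can survive only through threshold corrections. In the fourth, the
abelian brane required by (b) already accounts for $n_3=1$. It is thus the only
charged one, it has $|c_1|=1$ and $g_1=g_3$, and moreover $c_3=-\frac13$,
$|c_2|=\frac12$. Up to the signs of $Q_1$ and $Q_2$, this gives
\begin{equation}
Y=-\frac13Q_3-\frac12Q_2-Q_1\,,\qquad
\frac1{g_Y^2}=\frac1{g_2^2}+\frac8{3g_3^2}\,.
\label{rel}
\end{equation}

\section*{The models and their spectrum}

Let $\omega=e^{2\pi i/3}$, $\Lambda=\Z+\omega\Z$ and
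$T^6=(\mathbb{C}/\Lambda)^3$. We take type I theory on the quotient by
$\theta:z_a\to\omega z_a$ \cite{abpss}, with no $B$-field and no magnetic flux.
The 27 fixed points are $z_a=x_a\zeta$, where $\zeta=1/(1-\omega)$ and
$x_a\in\Z_3$. The first two tori carry any constant Hermitian metric. The third is
orthogonal to them and will be large. In the first two tori consider the
$\theta$-invariant curves
\begin{equation}
C=\{(u,0)\}\,,\qquad C'=\{(u,(1-\omega)u)\}\,,\qquad u\in\mathbb{C}/\Lambda\,.
\end{equation}
They meet where $(1-\omega)u\in\Lambda$, that is, at the three fixed points with
$x_2=0$. Neither contains any other fixed point. Their tangent vectors form a
basis of $\mathbb{C}^2$, so their areas $A$ and $A'$ are independent moduli.

The twist about the fixed point $x$ acts on a Chan-Paton label by a phase
$\omega^{\phi(x)}$. Here $\phi$ is an affine function with values in $\Z_3$, whose
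linear part is a Wilson line on $\Lambda/(1-\omega)\Lambda=\Z_3$. A stack of rank
$N$ has $N$ labels with phase function $\phi$ and $N$ orientifold images with
$-\phi$. Its twist matrix has trace
$\Tr\gamma_x=2N\,{\rm Re}\,\omega^{\phi(x)}$.

The branes are listed in Table~\ref{branes}. Orientation $+1$ denotes D5-branes
and $-1$ anti-D5-branes. Model S has $\epsilon=+1$ and model N has $\epsilon=-1$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
&location&$\phi(x)$&group\\ \hline
visible five-branes,&$C$, $z_3=0$&$x_1$&$U(3)$\\
orientation $\epsilon$&$C'$, $z_3=0$&$x_1+1$&$U(2)$\\
&$C$, $z_3=0$&$x_1+2$&$U(1)$\\ \hline
hidden five-branes,&$C'$, $z_3=\pm\zeta$&$x_1+1$&$U(1)$ for each sign\\
orientation $-\epsilon$&$C$, $z_3=\pm\zeta$&$x_1+2$&$U(2)$ for each sign\\ \hline
nine-branes $h_j$&$T^6$&$x_1+jx_2+1$&$U(1)$ for each $j$\\
nine-branes $f_j$&$T^6$&$x_1+jx_2+1+\epsilon$&$U(2)$ for each $j$\\
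other nine-branes&$T^6$&$1$&$U(6)$\\
&$T^6$&$0$&$SO(2)$
\end{tabular}
\caption{The complete brane content. The index $j$ takes the values $0,1,2$.}
\label{branes}
\end{table}

The Ramond-Ramond (RR) tadpoles cancel if there are 32 nine-brane labels, if the
total five-brane charge vanishes, and if at every fixed point \cite{au,aiq}
\begin{equation}
\Tr\gamma_{x,9}+3\left(\Tr\gamma_{x,5}-\Tr\gamma_{x,\bar5}\right)=-4\,,
\label{tad}
\end{equation}
where only five-branes through $x$ are counted. In \cite{au,aiq} the five-branes
lie along a coordinate plane. The condition is local, however. An $SU(3)$ rotation
about $x$ commutes with $\theta$, leaves the massless twisted RR fields invariant,
and can take any complex line to any other. Hence (\ref{tad}) applies to $C'$ as
well.

Table~\ref{branes} has $2(3+6+6+1)=32$ nine-brane labels. The visible five-branes
have class $4[C]+2[C']$, and so do the hidden ones, with the opposite orientation.
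Since their bundles are flat, the two sets cancel on $T^6$ in K-theory as well as
in homology. To check (\ref{tad}), put
\begin{equation}
t(x)=2\,{\rm Re}\left[(2+\omega)\,\omega^{x_1}\right]\delta_{x_2,0}\,.
\end{equation}
Because $3+2\omega+\omega^2=2+\omega$, the visible trace at $x_3=0$ is $t$.
Because $\omega+2\omega^2=-(2+\omega)$, the hidden trace at $x_3=\pm1$ is $-t$.
The five-branes therefore contribute $3\epsilon t$ at every fixed point. For the
nine-branes, $\sum_j\omega^{jx_2}=3\delta_{x_2,0}$ and
$\omega+2\omega^{1+\epsilon}=-\epsilon(2+\omega)$ give
\begin{equation}
\Tr\gamma_{x,9}=-3\epsilon\,t(x)-6+2\,.
\label{nine}
\end{equation}
All 27 conditions are satisfied.

There are no tachyons at tree level. The closed string sector is supersymmetric.
Before the orbifold projection, a five-brane of either orientation preserves some
supersymmetry together with the nine-branes. So do equally oriented five-branes on
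$C$ and $C'$, which differ by an $SU(2)$ rotation \cite{bdl}. Oppositely oriented
five-branes are separated by the distance $d$ between fixed points of the large
torus. Strings joining them have $m^2\geq d^2/(2\pi\alpha')^2-1/(2\alpha')$, which
is positive for $d>\pi\sqrt{2\alpha'}$.

We turn to the massless states. A mode on which $\theta$ acts as $\omega^q$, with
charges $\sigma,\sigma'=\pm1$ under two stacks, survives if
\begin{equation}
q+\sigma\phi+\sigma'\phi'=0\pmod 3\,.
\label{proj}
\end{equation}
The modes are the standard ones \cite{au,aiq,bl}, for the twist vector
$(\frac13,\frac13,-\frac23)$:
\begin{itemize}
\item Strings along one curve, or between nine-branes, give a vector multiplet
with $q=0$ and three chiral multiplets with $q=1$.
\item Each point of $C\cap C'$ gives one chiral multiplet for each pair of labels.
For orthogonal curves its scalar has weight $(\frac12,\frac12,0)$, so $q=1$. The
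pair of branes is supersymmetric at every angle, so this holds for every metric.
\item Strings between a five-brane and a nine-brane give, for each pair of labels,
one chiral multiplet with $q=1$. For an antibrane they give instead a left-handed
fermion with $q=-1$ and a complex scalar with $q=0$.
\end{itemize}
If the two ends share a curve, a massless mode also requires the total Wilson line
along it to vanish. The visible stacks, $h_j$ and $f_j$ all have Wilson line $+1$
along $C$ and $C'$. Indeed, the term $jx_2$ does not contribute along $C'$, whose
periods in $z_2$ lie in $(1-\omega)\Lambda$. The images have Wilson line $-1$, and
the remaining nine-branes have $0$. Thus only $\sigma=-\sigma'$ occurs in these
sectors, and no massless visible state ends on $U(6)\times SO(2)$. In particular
the two-index tensors are massive. They are the only states for which the first
two rules would distinguish branes from antibranes.

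Along $C$, Eq.~(\ref{proj}) keeps three multiplets with $(Q_3,Q_1)=(-1,1)$. At
each of the three intersections it keeps $(Q_3,Q_2)=(1,-1)$ and
$(Q_2,Q_1)=(1,-1)$. For $(Q_3,Q_2)=\pm(1,1)$ it reads $1\pm(2x_1+1)=0$, and for
$(Q_2,Q_1)=\pm(1,1)$ it reads $1\pm2x_1=0$. Each of these four equations has
exactly one solution. In the notation $(SU(3),SU(2);Q_3,Q_2,Q_1)_Y$, both models
therefore contain the gauginos and the chiral multiplets
\begin{equation}
\begin{array}{rl}
3\times Q&({\bf3},{\bf2};1,-1,0)_{1/6}\\
3\times u^c&({\bf\bar3},{\bf1};-1,0,1)_{-2/3}\\
3\times H&({\bf1},{\bf2};0,1,-1)_{1/2}\\
X+\bar X&({\bf3},{\bf2};1,1,0)_{-5/6}+\hbox{conjugate}\\
\Xi+\bar\Xi&({\bf1},{\bf2};0,1,1)_{-3/2}+\hbox{conjugate}\,.
\end{array}
\label{common}
\end{equation}
The remaining visible states have one end on $h_j$ or $f_j$. For each $j$,
Eq.~(\ref{proj}) gives the following, where the entries show the nine-brane
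representation:
\begin{equation}
\begin{array}{ll|c|c|c}
&&\hbox{S, multiplets}&\hbox{N, fermions}&\hbox{N, scalars}\\ \hline
d^c&({\bf\bar3},{\bf1};-1,0,0)_{1/3}&f_j&h_j&\\
D&({\bf3},{\bf1};1,0,0)_{-1/3}&\bar h_j&&2\times\bar f_j\\
L,\,H'&({\bf1},{\bf2};0,1,0)_{-1/2}&\bar f_j&\bar f_j&2\times\bar h_j\\
l^c&({\bf1},{\bf1};0,0,-1)_{1}&h_j&f_j&\\
E&({\bf1},{\bf1};0,0,1)_{-1}&&\bar h_j&
\end{array}
\label{bulk}
\end{equation}
We write $H'$ for the scalar doublets. After summing over $j$, an entry $h_j$
counts three times and an entry $f_j$ six times. In model S the net numbers of
$d^c$ and $l^c$ are $6-3$ and $3$. In model N they are $3$ and $6-3$. In both, the
six $L$ and the three fermions of $H$ leave three lepton doublets. Under
$SU(3)\times SU(2)\times U(1)_Y$, the chiral spectrum is exactly three families.
Their charges are those of the first solution of \cite{akt}, with $Q_1\to-Q_1$.
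The bulk branes postulated there are the nine-branes of type I theory.

As a check, RR tadpole cancellation requires equal numbers of fundamental and
antifundamental fermions on each visible stack, even for $N<3$ \cite{imr,adks}.
From (\ref{common}) and (\ref{bulk}) the differences are $6-3-3$ for $U(3)$,
$-9+3+6$ for $U(2)$, and $9-6-3$ for $U(1)$. All three vanish. The second count
also shows that three extra pairs of doublets are the minimum for this embedding,
since nine doublets must balance the quarks.

In model N all Chan-Paton charges are conserved by the couplings
\begin{equation}
HQu^c\,,\qquad H'Qd^c\,,\qquad H^\dagger Ll^c\,,\qquad H'^\dagger L\nu^c\,.
\label{yuk}
\end{equation}
Here $\nu^c$ are the nine-brane fermions $(f_j,\bar h_j)$, which satisfy
(\ref{proj}) and serve as right-handed neutrinos in the bulk. Model S has the
first two couplings. Its charged leptons need the nine-brane group to be broken.

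\section*{The weak angle and its corrections}

At the orbifold point, the disk gives a visible generator $\lambda$ a kinetic term
proportional to
\begin{equation}
A\,\tr_C\lambda^2+A'\,\tr_{C'}\lambda^2\,,
\label{form}
\end{equation}
where the traces run over the labels on each curve, without their images. If $T_3$
and $T_2$ are generators of $SU(3)$ and $SU(2)$, the pair
$(\tr_C\lambda^2,\tr_{C'}\lambda^2)$ equals $(\frac12,0)$ for $T_3$, $(0,\frac12)$
for $T_2$, and $(\frac43,\frac12)$ for $Y$. So any expression of the form
(\ref{form}), whatever its two coefficients, contributes nothing to
\begin{equation}
\Delta\equiv\frac1{g_Y^2}-\frac1{g_2^2}-\frac8{3g_3^2}\,.
\end{equation}
This establishes the relation (\ref{rel}) at tree level for all values of the
string coupling and the metric:
\begin{equation}
\sin^2\theta_W(M_s)=\frac{3}{6+8g_2^2/g_3^2}\,,\qquad
\frac{g_2^2}{g_3^2}=\frac A{A'}\,.
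\label{sin}
\end{equation}
With Standard Model running, the data ask for $A'/A\simeq1.8$. The area of the
third torus does not enter, and can be chosen to reproduce the Planck mass.

A tree level relation is not enough here. With two large dimensions of size $R$,
the couplings receive corrections of order $\ln(M_sR)$ \cite{ab,abd}, a logarithm
larger than $\ln(M_s/M_Z)$. They also receive Kaluza-Klein thresholds from $C$ and
$C'$. We now show that all of these cancel in $\Delta$.

In a background magnetic field along $\lambda$, the one-loop correction to $1/g^2$
is a sum of annulus and M\"obius amplitudes \cite{bf,abd}. Each contains the
projector $(1+\theta+\theta^2)/3$ and is weighted by the squared charge
$(\lambda_i+\lambda_k)^2$ of the string with end labels $i,k$. In the terms with
the identity inserted, the spectrum depends on a visible label only through its
curve and its Wilson line. These terms are of four kinds.
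\begin{enumerate}
\item Annuli with both ends on the same visible curve have sixteen supercharges,
and do not correct the coupling.
\item Annuli with one end on a nine-brane or a hidden five-brane have weight
$\lambda_i^2$. All labels on $C$ share one Wilson line, and their images share the
opposite one. The sum is thus proportional to $\tr_C\lambda^2$, and likewise for
$C'$.
\item M\"obius strips have weight $4\lambda_i^2$, and the same argument applies.
\item Annuli from $C$ to $C'$ have no lattice sum in the first two tori and do not
depend on the Wilson lines. Images have opposite charge, so the cross terms
$\lambda_i\lambda_k$ add up to zero. The total weight is
$8\,\tr_C\lambda^2+16\,\tr_{C'}\lambda^2$.
\end{enumerate}
Each kind has the form (\ref{form}) and drops out of $\Delta$, already before the
modular integration. In the terms with $\theta$ or $\theta^2$ inserted, only
$\theta$-invariant momenta and stretching vectors contribute. Since $\theta$ fixes
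no non-zero vector, these terms have no lattice sums and involve no string from
the visible to the hidden branes. Hence \emph{at one loop $\Delta$ is independent
of $R$, and of $A$ and $A'$ at fixed angle between the curves}. It consists of the
running due to the states (\ref{common}), (\ref{bulk}) and the gauge multiplets,
together with a threshold from string oscillators at the three fixed points. We
have not computed this threshold, and we discuss its finiteness in the next
section. As in \cite{akt}, we identify $M_s$ with the scale where the running
$\Delta$ vanishes.

The running of $\Delta$ is governed by $B=b_Y-b_2-\frac83b_3$, which is $86/3$ in
the Standard Model. A Weyl fermion adds $\frac23\delta$ to $B$ and a complex
scalar adds $\frac13\delta$, where $\delta=\Tr(Y^2-T_2^2-\frac83T_3^2)$ is
\begin{equation}
\begin{array}{c|cccccc}
&Q&u^c,L,H,H',X&d^c,D&l^c,E&\Xi&\hbox{gauginos}\\ \hline
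\delta&-4&0&-1&1&4&-10
\end{array}
\end{equation}
The extra Higgs and lepton doublets and the $X$ pair have no effect, whatever
their masses. In model N, the gauginos add $-20/3$, the three scalars $Q$ add
$-4$, and the twelve scalars $D$ add $-4$. The three pairs $l^c+E$ add $4$, and
the multiplets $\Xi+\bar\Xi$ add $8$. The total is $B=26$. In model S, the
gauginos add $-20/3$, the scalars of three families $-4$, the three pairs $d^c+D$
add $-6$, and $\Xi+\bar\Xi$ add $8$. The total is $B=20$.

Let $M_0=2.3\times10^3$ TeV be the last entry of (\ref{scales}). If the extra
states have a common mass $m$, then $B\ln(M_s/m)=\frac{86}3\ln(M_0/m)$, or
\begin{equation}
M_s=M_0\left(\frac{M_0}{m}\right)^{4/39}\ \ \hbox{(model N)}\,,\qquad
M_s=M_0\left(\frac{M_0}{m}\right)^{13/30}\ \ \hbox{(model S)}\,.
\end{equation}
As $m$ is lowered from $M_0$ to 1 TeV, the string scale of model N moves only from
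$2.3\times10^3$ to $5\times10^3$ TeV. That of model S rises to $6.5\times10^4$
TeV. Widely split masses have a larger effect. In model N one always has
$14\leq B\leq122/3$, so arbitrary masses above 1 TeV give
$2\times10^2\ {\rm TeV}<M_s<8\times10^6$ TeV.

\section*{Massive $U(1)$'s, baryon number and twisted moduli}

We must still show that $Y$ is massless. An abelian generator $\lambda$ on
unmagnetized branes becomes massive through its couplings to RR two-forms
\cite{iru,akr}. The untwisted coupling is proportional to the trace of $\lambda$
over branes and images, which vanishes. The twisted coupling at $x$ is
proportional to $\Tr(\gamma_x\lambda)$. For $\lambda=c_3Q_3+c_2Q_2+c_1Q_1$,
\begin{equation}
\Tr(\gamma_x\lambda)=2i\,{\rm Im}
\left[\omega^{x_1}\left(3c_3+2c_2\omega+c_1\omega^2\right)\right]\,.
\label{stu}
\end{equation}
This vanishes at all three points if and only if $3c_3=2c_2=c_1$. The hypercharge
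(\ref{rel}) is therefore the unique massless combination. The mixed anomalies of
(\ref{common}) and (\ref{bulk}) confirm this:
\begin{equation}
\Tr\lambda T_3^2=\frac32(c_1-2c_2)\,,\qquad
\Tr\lambda T_2^2=\frac32(3c_3-c_1)\,.
\end{equation}
The other two combinations are made massive by the Green-Schwarz mechanism. At the
orbifold point they remain global symmetries of string perturbation theory
\cite{akt,iru}. Since $Q_3/3$ acts as baryon number on quarks and leptons, the
proton is perturbatively stable. This remains so after electroweak breaking,
because $H$ and $H'$ have $Q_3=0$. Every further massless gauge boson that couples
to visible matter involves the nine-branes, and its coupling is suppressed by the
volume of the bulk.

The same couplings explain why we did not obtain the embedding
$Y=\frac23Q_3+\frac12Q_2+Q_1$ preferred in \cite{akt}. On this orbifold, it cannot
be realized with three families and no chiral exotics by any three stacks of
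unmagnetized five-branes or antibranes on flat holomorphic curves. To see this,
let $s(\phi)=0,1,-1$ for $\phi=0,1,2$. For a $\theta$-invariant stack of
orientation $\epsilon_i$, put $s_i(x)=\epsilon_is(\phi_i(x))$ at its three fixed
points. Put $s_i(x)=0$ in all other cases. This $Y$ is massless only if
\begin{equation}
2s_3(x)+s_2(x)+s_1(x)=0\quad\hbox{for all }x\,.
\label{nogo}
\end{equation}
Sectors permuted by $\theta$ are not chiral, and reversing one orientation
reverses the chirality. By (\ref{proj}), the net number of quark doublets is then
$\eta\sum_xs(\phi_2-\phi_3)$, where $\eta=\epsilon_2\epsilon_3$ and the sum runs
over common fixed points. Three families require three such points, with
$\phi_2-\phi_3=\eta$ at each. Wherever $\phi_3\neq0$, Eq.~(\ref{nogo}) forces
$s_2=-s_3$, that is, $\phi_2=-\eta\phi_3$. Then $-(1+\eta)\phi_3=\eta$, whose only
solution is $\eta=\phi_3=1$. The affine function $\phi_3$ thus omits the value 2,
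so it is constant. If $\phi_3=0$, the color group is $USp(6)$ rather than $U(3)$.
If $\phi_3=1$, the strings between the color stack and its image include a chiral
sextet \cite{aiq}. This proves the claim.

Finally, consider the NS-NS twisted scalars $m_{x_1}$ at the three visible fixed
points, which move the model off the orbifold point. To first order they shift the
couplings and generate Fayet-Iliopoulos terms \cite{iru,abd}:
\begin{equation}
\delta(1/g_i^2)\propto{\rm Re}\,(\omega^{k_i}\rho)\,,\qquad
\xi_i\propto{\rm Im}\,(\omega^{k_i}\rho)\,,\qquad
\rho=\sum_{x_1}\omega^{x_1}m_{x_1}\,.
\end{equation}
Here $k_i=0,1,2$ for the color, weak and abelian stacks. The tadpoles of these
scalars follow from (\ref{tad}) by counting branes and antibranes with the same
sign. By (\ref{nine}) they are proportional to $(1-\epsilon)\,t(x)$.

In model S these tadpoles vanish. As (\ref{stu}) also vanishes for $Y$, the
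twisted threshold has no closed string divergence. Moreover, every light scalar
charged under $Q_1$, $Q_2$ or $Q_3$ has non-zero hypercharge. With the Standard
Model group unbroken, the D-terms therefore set all $\xi_i$ to zero, and hence
$\rho=0$. They fix precisely the combination that would separate $g_1$ from $g_3$.
In model N the tadpoles do not vanish, and they make the twisted threshold
diverge. Some further dynamics must then hold $\rho$ near zero, so staying at the
orbifold point is an assumption in that model, as it is in \cite{akt}.

The models have other limitations.

\noindent
(i) As in other constructions with antibranes \cite{au,aiq,ads}, the untwisted
NS-NS tadpoles do not cancel. We have not stabilized the dilaton or the metric,
although the relation (\ref{rel}) does not depend on their values.

\noindent
(ii) The gauginos, scalars and vector-like fermions are massless at tree level,
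and we have treated their masses as parameters. Large masses for the extra
doublets require $Q_2$ to be violated. The nine-brane group must also be broken.

\noindent
(iii) Eq.~(\ref{yuk}) lists the couplings allowed by the charges. We have not
derived the fermion mass matrices.

\noindent
(iv) A string scale of thousands of TeV does not by itself explain the electroweak
scale.

To conclude, the weak angle can be predicted without unification in explicit type
I orientifolds with two large dimensions. The equality $g_1=g_3$ holds because two
stacks wrap the same curve. The hypercharge is selected by the RR couplings, and
the three quark doublets come from three intersection points. The resulting
relation is insensitive at one loop to the size of the compact space. Under
assumptions (a)--(c) it is the only one of its kind whose scale lies well above
the collider bound.

\end{document}
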